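\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Boundary regularity for the affine Plateau problem]{Almost everywhere boundary regularity for the affine Plateau problem in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

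\begin{abstract}
We consider the affine Plateau problem for graphs over a smooth uniformly convex domain in $\R^n$, with smooth uniformly convex boundary data. We prove that, in every dimension, the maximizer of the affine area is smooth up to the boundary and attains the prescribed tangent planes, outside a closed subset of the boundary of measure zero. The main new tool is a minimum principle which bounds the Hessian determinant from below in terms of the Cauchy data.
\end{abstract}

\maketitle

\section{Statement of the main results}

This paper concerns the boundary regularity of affine maximal graphs whose boundary, and whose tangent planes along the boundary, are prescribed. We begin with the setting.

Let $\Omega\subset\R^n$, $n\ge 2$, be a bounded uniformly convex domain with smooth boundary, and let $\varphi\in C^\infty(\ov\Omega)$ satisfy $D^2\varphi>0$ in $\ov\Omega$. The affine maximal surface equation for a convex function $u$ is
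\begin{equation}\label{AM}
U^{ij}w_{ij}=0,\qquad w=(\det D^2u)^{\theta-1},\qquad \theta=\frac1{n+2},
\end{equation}
where $U$ is the cofactor matrix of $D^2u$. It couples a Monge--Amp\`ere equation for $u$ with a linearized Monge--Amp\`ere equation for $w$. The first boundary value problem, or affine Plateau problem for graphs, asks for a solution with
\begin{equation}\label{BC}
u=\varphi,\qquad \nabla u=\nabla\varphi\qquad\text{on }\p\Omega.
\end{equation}
Trudinger and Wang \cite{TW2} relaxed the second condition. They maximized the affine area
$$\cA(v)=\int_\Omega(\det D^2v)^\theta\,dx$$
in the class
$$\cS=\{v\in C(\ov\Omega)\text{ convex}:\ v=\varphi\text{ on }\p\Omega,\ \nabla v(\Omega)\subset\nabla\varphi(\ov\Omega)\}.$$
Here $D^2v$ is the absolutely continuous part of the Hessian. They proved that $\cA$ is upper semicontinuous under uniform convergence and has a unique maximizer in $\cS$. From now on $u$ denotes this maximizer.

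We call $\xi\in\p\Omega$ a {\it regular point} if, for some $\delta>0$, the function $u$ is $C^\infty$ and uniformly convex in $\ov\Omega\cap B_\delta(\xi)$ and satisfies \eqref{AM} and \eqref{BC} there. Our main result is the following.

\begin{theorem}\label{main}
For every $n\geq 2$ there is a closed set $\Sigma\subset\p\Omega$ with $\cH^{n-1}(\Sigma)=0$ such that every point of $\p\Omega\setminus\Sigma$ is regular. In particular, $\nabla u=\nabla\varphi$ almost everywhere on $\p\Omega$.
\end{theorem}

Trudinger and Wang \cite{TW2} showed that $u$ is smooth in the interior when $n=2$, and in higher dimensions if it is strictly convex. Zhou \cite{Z} treated the analogous problem for Abreu's equation. Regularity at the boundary was left open; see \cite{TW2,TW3}. To our knowledge, it was not known that a single regular point exists, or that the second condition in \eqref{BC} holds anywhere.

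Much more is known about the second boundary value problem, in which $u$ and $w$ are prescribed on $\p\Omega$. It has smooth solutions in all dimensions \cite{TW3,L,CW}. There the maximum principle bounds $\det D^2u$ above and below. This gives access to the boundary theory of the Monge--Amp\`ere equation \cite{TW3,S1} and of its linearization, developed by Le and Savin \cite{LS1,LS2}. Under \eqref{BC}, the boundary value of $w$ is an unknown Lagrange multiplier, and the maximum principle gives neither bound.

Theorem \ref{main} rests on a pointwise description of the regular points. Let $\ell_\xi$ be the tangent plane of $\varphi$ at $\xi$.

\begin{theorem}\label{crit}
Let $\xi\in\p\Omega$. Suppose that there are a positive definite quadratic form $Q$ and radii $r_k\to0$ such that
$$\sup_{x\in\Omega\cap B_{r_k}(\xi)}|u(x)-\ell_\xi(x)-Q(x-\xi)|=o(r_k^2).$$
Then $\xi$ is a regular point.
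\end{theorem}

\begin{remark}
There is no restriction on the dimension. By contrast, \eqref{AM} has a singular solution in dimension ten \cite{TW1}, and recent preprints prove the affine Bernstein theorem for $3\le n\le9$ and disprove it for $n=10$ \cite{O1,O2}. We assume neither that $u$ is strictly convex nor that $\nabla\varphi(\Omega)$ is convex.
\end{remark}

\begin{remark}
We do not prove that $\Sigma$ is empty, and we make no claim about interior regularity far from $\p\Omega$. The minimum principle below bounds the determinant only from below.
\end{remark}

The key estimate is easiest to describe for the flat data $u=|x'|^2/2$, $u_n=0$ on $\{x_n=0\}$. For a smooth solution, the function
$$Z=\log\frac{u_n^2}{x_n^2\,\det D^2u}$$
equals $\log\det D^2u$ on the boundary and has zero normal derivative there. It is also a supersolution at its critical points, because $\theta<1/2$. Thus a Neumann problem replaces the missing Dirichlet condition for $w$. The linear model is the classical fact that $v_n-\frac12x_n\Delta v$ is harmonic when $v$ is biharmonic, which is related to reflection formulas such as Duffin's \cite{D}.

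The other ingredients adapt known methods. Approximation through the second boundary value problem, and the interior determinant estimates, come from \cite{TW1,TW2}. The proof of Theorem \ref{crit} is an excess decay argument in the spirit of Evans \cite{E} and Anzellotti--Giaquinta \cite{AG}. For regularity at almost every boundary point in the setting of elliptic systems, see \cite{DKM}.

Section \ref{s-app} constructs smooth approximations of $u$. Section \ref{s-growth} controls the growth of $u$ at almost every boundary point, and Section \ref{s-det} contains the minimum principle. Theorem \ref{crit} is proved in Section \ref{s-flat} and Theorem \ref{main} in Section \ref{s-ae}.

\section{Approximate solutions}\label{s-app}

{\it Unless another dependence is indicated, $c$ and $C$ are positive constants determined by $n$, $\Omega$ and $\varphi$.}

Let $\nu$ be the outer unit normal of $\Omega$. Fix a smooth uniformly concave function $\rho$ with $\rho=0$ and $|\nabla\rho|=1$ on $\p\Omega$. Extend $\varphi$ and $-\rho$ to smooth convex functions on $\R^n$, with $cI\le D^2\varphi\le CI$.

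A function belongs to $\cS$ exactly when its extension by $\varphi$ is convex on $\R^n$. Indeed, at $\xi\in\p\Omega$ the gradient of $v\in\cS$ relative to $\ov\Omega$ has the form $\nabla\varphi(\xi)+s\nu$ and lies in $\nabla\varphi(\ov\Omega)$. The monotonicity of $\nabla\varphi$ forces $s\le0$. Conversely, a convex extension is strictly convex outside $\ov\Omega$, so its gradients there are not attained in $\Omega$. We always use this extension.

For $M>0$ put $S(M)=(\det M)^\theta M^{-1}$. This is the gradient of $\theta^{-1}(\det M)^\theta$, which is strictly concave since $n\theta<1$. Let $v\in C^\infty(\ov\Omega)$ be a uniformly convex solution of \eqref{AM} with $v=\varphi$ on $\p\Omega$. We write
$$d=\det D^2v,\qquad S=S(D^2v)=wU,\qquad \sigma=\varphi_\nu-v_\nu,\qquad d\mu=wU^{\nu\nu}\,d\cH^{n-1}|_{\p\Omega}.$$
Note that $S:D^2v=nd^\theta$ and $\det S=d^{-2\theta}$. Since $U$ is divergence free,
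\begin{equation}\label{green}
\int_\Omega S:D^2\zeta\,dx=\int_{\p\Omega}\zeta_\nu\,d\mu\qquad\text{for }\zeta\in C^{1,1}(\ov\Omega),\ \zeta=0\text{ on }\p\Omega .
\end{equation}
On $\p\Omega$, $U^{\nu\nu}$ is the determinant of $D^2\varphi-\sigma\,\mathrm{II}$ on the tangent space, where $\mathrm{II}>0$ is the second fundamental form. So $U^{\nu\nu}\ge c$ where $\sigma\le0$, and $U^{\nu\nu}\le C$ where $\sigma\ge0$. Convexity gives
\begin{equation}\label{supp}
v(x)\ge\ell_\eta(x)+\sigma(\eta)\,\nu(\eta)\cdot(\eta-x)\qquad\text{for }x\in\Omega,\ \eta\in\p\Omega.
\end{equation}

\begin{proposition}\label{approx}
For every small $\e>0$ there is a uniformly convex solution $u_\e\in C^\infty(\ov\Omega)$ of \eqref{AM}, with $u_\e=\varphi$ on $\p\Omega$, such that:
\begin{enumerate}
\item[(i)] on $\p\Omega$, $w$ is a nonincreasing function of $\sigma$, and $w=\e$ where $\sigma\ge\e$;
\item[(ii)] $-2\e\le\sigma\le C$ and $|\nabla u_\e|\le C$;
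\item[(iii)] $\int_\Omega|S|\,dx+\mu(\p\Omega)\le C$ and $\int|\sigma|\,d\mu\le C\e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L>1$, to be chosen. Let $\beta$ be smooth and nonincreasing, with $\beta=L$ on $(-\infty,-\e]$ and $\beta=\e$ on $[\e,\infty)$.

Given a H\"older continuous $w$ with $\e\le w\le L$, solve $\det D^2v=w^{1/(\theta-1)}$ with $v=\varphi$ on $\p\Omega$. The solution is in $C^{2,\alpha}(\ov\Omega)$ for some $\alpha>0$ \cite{TW3,S1}. It satisfies a $C^{1,\gamma}(\ov\Omega)$ estimate, with exponent and constant depending on $w$ only through $\e$ and $L$ \cite{LS1}. Next solve $U^{ij}\tilde w_{ij}=0$ with $\tilde w=\beta(\sigma)$ on $\p\Omega$. Then $\e\le\tilde w\le L$. By the global H\"older estimate for the linearized equation \cite[Theorem 1.4]{L}, $\tilde w$ has a H\"older bound which does not depend on that of $w$.

Schauder's fixed point theorem now gives a solution of \eqref{AM} with $w=\beta(\sigma)$ on $\p\Omega$. These boundary values are $C^{1,\alpha}$, so $w\in C^{1,\alpha'}(\ov\Omega)$ by \cite[Theorem 1.3]{LS2}. Schauder estimates then give $v\in C^\infty(\ov\Omega)$.

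We have $d\le D:=\e^{1/(\theta-1)}$. Comparison with the concave function $\varphi+C\rho$ gives $\sigma\le C$. Fix $s>0$ such that $\varphi+s\rho$ is uniformly convex in $\ov\Omega$, and take $\zeta=\varphi+s\rho-v$ in \eqref{green}:
$$\int_\Omega S:D^2(\varphi+s\rho)\,dx+\int(s-\sigma)\,d\mu=n\cA(v).$$
Since $\mu(\{\sigma\ge\e\})\le C\e$, we obtain for $\e<s/2$
\begin{equation}\label{mass}
\int_\Omega|S|\,dx+\mu(\p\Omega)\le C(1+\cA(v)).
\end{equation}
The right hand side is at most $C(1+D^\theta)$, which is independent of $L$.

{\bf Claim.} If $L$ is large, depending on $\e$, then $\sigma\ge-2\e$.

Suppose that $\sigma(0)<-2\e$, where $0\in\p\Omega$ and $\Omega\subset\{x_n>0\}$. The function $\tilde v=v-\ell_0-\sigma(0)x_n$ vanishes at $0$ with its gradient, and $\tilde v\ge c|x|^2$ on $\p\Omega$. Let
$$\psi=\kappa\e(|x'|^2+x_n)+Kx_n^2,\qquad t=\kappa\e/K,$$
with $\kappa$ small and $K=K(\e)$ so large that $\det D^2\psi>D$. Then $\psi\le\tilde v$ on $\p\Omega\cap\{x_n\le t\}$, and $\psi\le\e t/4$ on $\ov\Omega\cap\{x_n=t\}$.

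Since $\psi_n(0)>0$, the comparison principle yields $x^*\in\Omega$ with $x^*_n=t$ and $\tilde v(x^*)<\e t/4$. Thus $v(x^*)-\ell_0(x^*)<-7\e t/4$. By \eqref{supp} at $x^*$, we get $\sigma(\eta)<-\e$ for $|\eta|\le c\e t$. Hence $\mu(\p\Omega)\ge cL(\e t)^{n-1}$, which contradicts \eqref{mass} for large $L$. This proves the claim.

Now (ii) follows. By H\"older's inequality, $\cA(v)\le C|\nabla v(\Omega)|^\theta\le C$. Then \eqref{mass} and (i) give (iii).
\end{proof}

From now on $d,w,S,\sigma,\mu$ refer to $u_\e$, with a subscript $\e$ when needed. We extend $u_\e$ by $\varphi-2\e\rho$ outside $\Omega$. By (ii), this extension is convex. We let $\e\to0$ along a sequence, and pass to further subsequences without comment. In particular, we may assume that $\mu_\e$ converges weakly to a measure $\mu_0$.

\begin{proposition}\label{limit}
The functions $u_\e$ converge locally uniformly to $u$. For small $t$,
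\begin{equation}\label{layer}
\limsup_{\e\to0}\int_{\{0<\rho<t\}}\big(|S_\e|+d_\e^\theta\big)\,dx\le Ct .
\end{equation}
Moreover, $\lim_{r\to0}r^{1-n}\mu_0(B_r(\xi))>0$ for $\cH^{n-1}$-almost every $\xi\in\p\Omega$.
\end{proposition}

\begin{proof}
We first approximate an arbitrary $v\in\cS$. Assume $0\in\Omega$, let $\lambda=1+C_1t$, and let $j$ be a mollifier supported in $B_t$. Put
$$\psi(x)=\varphi(x)+(1-C_2t)\lambda^{-2}\big((v-\varphi)*j\big)(\lambda x).$$
If $C_1$ is large, then $\psi=\varphi$ in $\{\rho<t\}$. If $C_2$ is then chosen large,
$$D^2\psi(x)\ge ctI+(1-C_2t)D^2(v*j)(\lambda x).$$
Jensen's inequality gives $\cA(\psi)\ge\cA(v)-Ct$.

By concavity,
$$G:=(1-n\theta)d^\theta+\theta S:D^2\psi-(\det D^2\psi)^\theta\ge0 .$$
By \eqref{green} with $\zeta=\psi-u_\e$, and Proposition \ref{approx}(iii),
$$\int_\Omega G\,dx=\cA(u_\e)-\cA(\psi)+O(\e).$$
Any limit of the $u_\e$ belongs to $\cS$. By upper semicontinuity, its affine area is at least $\cA(v)-Ct$ for all $v$ and $t$. So the limit is $u$. Taking $v=u$, we find $\limsup\int G\le Ct$. In $\{0<\rho<t\}$ we have $|S|+d^\theta\le C(G+1)$, and \eqref{layer} follows.

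Now let $\chi$ be smooth with $0\le\chi\le1$. Apply \eqref{green} to $\zeta=\chi f(\rho)$, where $f(s)=s-s^2/(2t)$ for $s\le t$ and $f=t/2$ afterwards. By \eqref{layer},
$$\limsup_{\e\to0}\frac1t\int_{\{0<\rho<t\}}\chi\,S\nabla\rho\cdot\nabla\rho\,dx\le\int\chi\,d\mu_0+C_\chi t.$$
Near $\p\Omega$, Hadamard's inequality gives
$$1=d^{2\theta}\det S\le C\,(S\nabla\rho\cdot\nabla\rho)\,(|S|+d^\theta)^{n+1}.$$
We take the $(n+2)$-th root, multiply by $\chi$, and integrate over $\{0<\rho<t\}$. Using H\"older's inequality and \eqref{layer}, and letting $\e\to0$ and then $t\to0$, we get
$$\int_{\p\Omega}\chi\,d\cH^{n-1}\le C\Big(\int\chi\,d\mu_0\Big)^{1/(n+2)}.$$
Thus $\cH^{n-1}|_{\p\Omega}$ is absolutely continuous with respect to $\mu_0$. So the density of $\mu_0$ is positive almost everywhere.
\end{proof}

\section{Boundary growth estimates}\label{s-growth}

Equation \eqref{AM} is invariant under affine changes of variables and under the addition of affine functions. So, given $\xi\in\p\Omega$, we may use {\it normalized coordinates}, in which
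\begin{equation}\label{norm}
\xi=0,\quad\Omega\subset\{x_n>0\},\quad\varphi(0)=0,\quad\nabla\varphi(0)=0,\quad D^2\varphi(0)=I .
\end{equation}
This changes $\sigma$ and $\mu$ only by factors bounded above and below. Near $0$ we write $\p\Omega=\{x_n=\gamma(x')\}$.

In these coordinates $u\ge0$. If $u\le M|x|^2$, then every limit $v$ of $r^{-2}u(rx)$ as $r\to0$ is convex and equals $|x|^2/2$ in $\{x_n\le0\}$. Hence
\begin{equation}\label{blow}
v(x',0)=\tfrac12|x'|^2,\qquad \tfrac12|x'|^2\le v\le M|x|^2 .
\end{equation}

\begin{proposition}\label{growth}
For $\cH^{n-1}$-almost every $\xi\in\p\Omega$ there is $M=M(\xi)$ such that
\begin{equation}\label{good}
0<u(x)-\ell_\xi(x)\le M|x-\xi|^2\qquad\text{for all }x\ne\xi .
\end{equation}
\end{proposition}

\begin{proof}
{\it The upper bound.} Let $\xi$ be a point of positive density for $\mu_0$, and use \eqref{norm}. Since $u(x)\le\frac12\varphi(2x',0)+\frac12u(2x_ne_n)$, it suffices to show that $u(te_n)=O(t^2)$. Fix a large $M$ and suppose that $u(te_n)\ge Mt^2$ for arbitrarily small $t>0$. For such $t$, put
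$$R^2=Mt^2/2,\qquad h=x_n-\gamma(x'),\qquad\mathcal C=\{|x'|\le R,\ 0\le h\le2t\}.$$

Let $x\in\mathcal C$ with $h=2t$. Then $te_n=\lambda x+(1-\lambda)(\eta',0)$, with $\lambda\le1/2$ and $|\eta'|\le R$. Hence $Mt^2\le u(x)/2+R^2$, that is,
$$u\ge Mt^2\qquad\text{on the top of }\mathcal C.$$
With $\kappa=1/200$, define
$$\psi=\varphi+\kappa Mh\Big(t-\frac{4t|x'|^2}{R^2}+h\Big).$$
Up to errors which vanish as $t\to0$, the following hold in $\mathcal C$. The tangential block of $D^2\psi$ is at least $(1-32\kappa)I$. The mixed block has squared norm at most $128\kappa^2M$. The normal entry is at least $2\kappa M$. So $\psi$ is convex in $\mathcal C$ for small $t$. Also $\psi\le Mt^2/2$ in $\mathcal C$.

On the side $|x'|=R$ we have $\psi\le\varphi-\kappa Mth$, while \eqref{supp} gives $u_\e\ge\varphi-Ch^2-C\e h$. Therefore, for small $\e$, the function $s=(\psi-u_\e)/h$ is negative on the top and on the side of $\mathcal C$. It is smooth up to $\p\Omega$, because $\psi=u_\e$ there.

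Let $F$ be smooth and convex, with $F=0$ on $(-\infty,0]$ and $F'\le1$. Put $\zeta=h\,F(s)$ in $\mathcal C$ and $\zeta=0$ elsewhere. Since $F-sF'\le0$ and $h$ is concave,
$$D^2\zeta\ge F'\,(D^2\psi-D^2u_\e)+(F-sF')D^2h\ge-\mathbf 1_{\{s>0\}}D^2u_\e .$$
On $\p\Omega\cap\{|x'|\le R/4\}$ we have $s\ge\kappa Mt/2-|\sigma|$. Apply \eqref{green} and let $F(s)\to s^+$. This gives
$$\tfrac12\kappa Mt\,\mu_\e(B_{R/4})\le C\e+n\int_Kd^\theta\,dx,$$
where $K=\Omega\cap\{|x'|\le R,\ x_n\le3t,\ u_\e\le Mt^2\}$ is convex.

We apply the affine isoperimetric inequality \cite{Sch} to the convex body between the graph of $u_\e|_K$ and its maximum level:
$$\int_Kd^\theta\,dx\le C\big(|K|\osc_Ku_\e\big)^{n\theta}\le C(R^{n+1}t)^{n\theta}\le CM^\theta R^{n-1}t .$$
Letting $\e\to0$, we get $\mu_0(B_{R/4})\le CM^{\theta-1}R^{n-1}$ for arbitrarily small $R$. For large $M$ this contradicts the choice of $\xi$.

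{\it The lower bound.} Let $m$ be a weak limit of $|S_\e|\,dx$ on $\ov\Omega$. By \eqref{layer} and Fubini's theorem,
$$\int_{\p\Omega}m(B_r(\xi))\,d\cH^{n-1}(\xi)\le Cr^n.$$
By Fatou's lemma, for almost every $\xi$ there are $r_k\to0$ with $m(B_{r_k}(\xi))=O(r_k^n)$. Take such a point at which the upper bound holds, and use \eqref{norm}.

Since $|S|\ge cd^{-2\theta/n}$, Jensen's inequality shows that
$$\liminf_{\e\to0}\int_{B_{r_k/4}(r_ke_n/2)}d_\e\,dx\ge c(\xi)\,r_k^n.$$
Monge--Amp\`ere measures are weakly continuous. So a limit $v$ of $r_k^{-2}u(r_kx)$ has nonzero Monge--Amp\`ere measure in $\{x_n>0\}$.

Suppose that $u$ vanishes at a point other than $0$. Then $v$ vanishes on a ray from $0$, and by \eqref{blow} this ray has direction $e_n$. By convexity, $v$ is nonincreasing in $x_n$. Then \eqref{blow} gives $v=|x'|^2/2$ in $\{x_n>0\}$, which is a contradiction.
\end{proof}

\section{Boundary estimates for the Hessian determinant}\label{s-det}

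Let $v$ be a smooth uniformly convex solution of \eqref{AM}. Write $y=\nabla v$ and $g=\log\det D^2v$. In this section $\langle p,q\rangle=v^{ij}p_iq_j$, where $(v^{ij})=(D^2v)^{-1}$, and $\|\cdot\|$ is the corresponding norm. Let
$$\cL f=v^{ij}f_{ij},\qquad\cL^*f=\cL f-\langle\nabla g,\nabla f\rangle .$$
The equation reads $\cL g=(1-\theta)\|\nabla g\|^2$. We also have
$$\cL v=n,\qquad \cL^*\big(F(y)\big)=F_{kl}v_{kl},\qquad\cL^*(x\cdot y-v)=n .$$
For any functions $X$ and $Y$, at a critical point of $\pm g+X+Y$,
\begin{multline}\label{formula}
\cL(\pm g+X+Y)=\cL X+\cL^*Y\\
\pm\big[(1-\theta)\|\nabla X\|^2+(1-2\theta)\langle\nabla X,\nabla Y\rangle-\theta\|\nabla Y\|^2\big].
\end{multline}
This follows by substituting $\nabla g=\mp(\nabla X+\nabla Y)$.

We first recall the interior estimate of Trudinger and Wang \cite{TW1}.

\begin{lemma}\label{upper}
Let $v$ be as above in $\ov G$, where $G$ is a bounded convex domain. Let $\ell$ be affine, with $h=\ell-v\le0$ on $\p G$. Then $h^n\det D^2v\le C$ in $\{h>0\}$. Here $C$ depends only on $n$, the diameter of $G$, and bounds for $|\nabla v|$ and $|\nabla\ell|$.

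If moreover $\det D^2v\ge c$, then on $\{h\ge\delta\}$ the matrix $(D^2v)^{-1}$ and all derivatives of $D^2v$ are bounded in terms of these quantities, $c$ and $\delta$.
\end{lemma}

\begin{proof}
Take $X=n\log h$ and $Y=\kappa|y|^2/2$, with $\kappa\sup|y|^2\le1$. Then
$$\cL X=-\frac{n^2}h-\frac{\|\nabla X\|^2}n,\qquad \cL^*Y=\kappa\Delta v\ge\|\nabla Y\|^2,\qquad|\langle\nabla X,\nabla Y\rangle|\le \frac Ch.$$
At the maximum of $g+X+Y$, formula \eqref{formula} gives $h\Delta v\le C$. This proves the first statement.

For the second, the determinant is bounded above and below in the section $\{h>\delta/2\}$. We apply Caffarelli's strict convexity theorem \cite{C1}, the H\"older estimate of Caffarelli--Guti\'errez for $w$ \cite{CG}, Caffarelli's $C^{2,\alpha}$ estimate \cite{C2}, and Schauder estimates.
\end{proof}

The next lemma is the minimum principle announced in the introduction. Its constants depend on $\varphi$ only through a $C^3$ bound and a lower bound for $D^2\varphi$.

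\begin{lemma}\label{minp}
Assume \eqref{norm}. There is $r_0>0$ with the following property. Let $v\in\cS\cap C^\infty(\ov\Omega)$ be a uniformly convex solution of \eqref{AM} with $\nabla v(0)=0$. Suppose that for some $r\le r_0$ and $m>0$,
$$|\nabla v|\le r_0\ \text{ in }\Omega\cap B_r,\qquad v\ge m\ \text{ on }\Omega\cap\p B_r .$$
Then $\det D^2v(0)\ge c(r,m)>0$.
\end{lemma}

\begin{proof}
Write $d_0=\det D^2v(0)$. We may assume that $d_0\le1$. Put
$$b=x\cdot y-v,\qquad h=x_n-Kv,\qquad H=y_n+Kb .$$
We first choose $K$. For large $K$, we have $x_n-Kv/2<0$ on $\p\Omega\setminus\{0\}$. Since the extension of $v$ is convex,
$$b\ge\sup_{z'}\big(z'\cdot y'-\varphi(z',0)\big)\ge c|y'|^2.$$
Moreover, $y=\nabla\varphi(z)$ for some $z\in\ov\Omega$. If $y_n<0$, then $c|z|^2\le z\cdot y\le z'\cdot y'$. Hence $|z|\le C|y'|$, and $y_n=z_n+O(|z|^2)\ge-C|y'|^2$. So we can fix $K$ such that also
\begin{equation}\label{Hpos}
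H\ge c|y|^2\qquad\text{in }\ov\Omega.
\end{equation}
In particular, $H>0$ in $\ov\Omega\setminus\{0\}$.

Let $\Lambda>8nK$ be a large constant, fixed in Step 2. Choose $r_0$ so small that $K|x|$, $K|y|$, $\Lambda H$ and $\Lambda h$ are at most $1/10$ in $\Omega\cap B_r$. In $\mathcal D=\Omega\cap B_r\cap\{h>0\}$ define
$$Z=2\log\frac{H}{1+\Lambda H}-2\log\frac h{1-\Lambda h}-g .$$

{\it Step 1: $Z$ has no local minimum in $\mathcal D$.} Let
$$A=\frac{\nabla H}{H(1+\Lambda H)},\qquad B=\frac{\nabla h}{h(1-\Lambda h)} .$$
We have $\cL^*H=nK$ and $\cL h=-nK$. At a critical point of $Z$, formula \eqref{formula} with the lower sign gives
\begin{multline*}
\tfrac12\cL Z=-(1-2\theta)\|A-B\|^2-2\Lambda H\|A\|^2-2\Lambda h\|B\|^2\\
+\frac{nK}{H(1+\Lambda H)}+\frac{nK}{h(1-\Lambda h)} .
\end{multline*}
Next,
$$\langle\nabla H,\nabla h\rangle=(e_n+Kx)\cdot(e_n-Ky)\ge\tfrac12,\qquad\text{so}\qquad\langle A,B\rangle\ge\frac1{4Hh}.$$
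We also have $\langle A,B\rangle\le\frac32\|A\|^2+\frac12\|A-B\|^2$, and the same inequality with $\|B\|^2$ in place of $\|A\|^2$. Multiply these two inequalities by $\Lambda H$ and $\Lambda h$, respectively, and add. Since $1-2\theta\ge1/2$, we obtain
$$\tfrac12\cL Z\le-\Lambda(H+h)\langle A,B\rangle+2nK\Big(\frac1H+\frac1h\Big)\le\Big(2nK-\frac\Lambda4\Big)\Big(\frac1H+\frac1h\Big)<0 .$$

{\it Step 2: behavior at the origin.} Near $0$ write $v-\varphi=(x_n-\gamma(x'))f$, with $f$ smooth. Since $v\in\cS$, we have $f\ge0$ on $\p\Omega$. Also $f(0)=0$. Hence, at the origin and for $\alpha<n$,
$$f_\alpha=0,\qquad f_{\alpha\alpha}+\gamma_{\alpha\alpha}f_n\ge0 .$$
It follows that $D^2v(0)=\mathrm{diag}(1,\dots,1,d_0)$, with $d_0=1+2f_n(0)$. So $f_n(0)\le0$, and
$$(v-\varphi)_{\alpha\alpha n}(0)=f_{\alpha\alpha}-\gamma_{\alpha\alpha}f_n\ge0 .$$
Therefore
$$g_n(0)=\frac{v_{nnn}(0)}{d_0}+\sum_{\alpha<n}v_{\alpha\alpha n}(0)\ge\frac{v_{nnn}(0)}{d_0}-C .$$
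On the normal line $x=te_n$,
$$H=d_0t\Big(1+\Big(\frac{v_{nnn}(0)}{2d_0}+\frac K2\Big)t+O(t^2)\Big),\qquad h=t\Big(1-\frac{Kd_0}2t+O(t^2)\Big).$$
The third normal derivative cancels in the expansion of $Z$, and we get
$$Z(te_n)\le\log d_0+(2K+C-2\Lambda)t+O(t^2).$$
We fix $\Lambda$ so that the coefficient of $t$ is negative. Then $\inf_{\mathcal D}Z<\log d_0$.

On the other hand, $H\ge0\ge h$ on $\p\Omega$, while $H_n(0)=d_0$ and $h_n(0)=1$. Integrating in $x_n$ from $\p\Omega$ shows that $H/h\ge d_0-o(1)$ as $x\to0$ in $\mathcal D$. Hence $\liminf_{x\to0}Z\ge\log d_0$.

{\it Step 3: conclusion.} At the points of $\ov{\mathcal D}\setminus\{0\}$ where $h=0$, the function $Z$ tends to $+\infty$. By Steps 1 and 2, its infimum is attained at a point $x\in\Omega\cap\p B_r$ with $h(x)>0$.

At this point $x\cdot y\ge v\ge m$, so $H\ge c(r,m)$ by \eqref{Hpos}. Also $x_n-Kv/2\ge Km/2$. Lemma \ref{upper}, applied in $\Omega$ with $\ell=2x_n/K$, gives $g(x)\le C(m)$. Thus $\log d_0>Z(x)\ge-C(r,m)$.
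\end{proof}

\begin{proposition}\label{lower}
Let $\xi\in\p\Omega$. Suppose that the extension of $u$ is differentiable at $\xi$, and that $u>\ell_\xi$ away from $\xi$. Then there are $\delta,c>0$, depending on $\xi$, such that $d_\e\ge c$ in $\ov\Omega\cap B_\delta(\xi)$ for all small $\e$.
\end{proposition}

\begin{proof}
The constants in this proof may depend on $\xi$.

We first bound $w$ at a point $\eta\in\p\Omega\cap B_{\delta_1}(\xi)$, where $\delta_1$ is small. By Proposition \ref{approx}(i), we may assume that $\sigma(\eta)<\e$. Let $\xi_0$ minimize $\sigma(x)+\sqrt\e\,|x-\eta|^2$ on $\p\Omega$. Then $|\xi_0-\eta|^2\le3\sqrt\e$ and $\sigma(\xi_0)\le\sigma(\eta)$. In particular, $w(\eta)\le w(\xi_0)$. Put
$$\tilde\varphi=\varphi+\rho\,\big[\sigma(\xi_0)+\sqrt\e\,(|\xi_0-\eta|^2-|x-\eta|^2)\big].$$
This function tends to $\varphi$ in $C^\infty(\ov\Omega)$, uniformly in $\eta$. On $\p\Omega$ we have $u_\e=\tilde\varphi$ and $(u_\e)_\nu\le\tilde\varphi_\nu$, with equality at $\xi_0$. So $u_\e$ belongs to the class $\cS$ defined by $\tilde\varphi$.

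We apply Lemma \ref{minp} with $\tilde\varphi$, in normalized coordinates at $\xi_0$. The convex functions $u_\e$ converge to $u$, which is differentiable at $\xi$. So the gradient hypothesis holds for a fixed small $r$, once $\delta_1$ and $\e$ are small. Since $u>\ell_\xi$ away from $\xi$, the second hypothesis holds with a fixed $m>0$ after decreasing $\delta_1$ and $\e$. We conclude that
$$w\le C\qquad\text{on }\p\Omega\cap B_{\delta_1}(\xi).$$

To pass to the interior, we use the Legendre dual of the argument in Lemma \ref{upper}, as in \cite{TW1}. Let
$$b(x)=u_\e(\xi)-u_\e(x)-\nabla u_\e(x)\cdot(\xi-x).$$
Then $0\le b\le C|x-\xi|$ and $\cL^*b=n$. At a boundary point $\eta$ with $\sigma(\eta)<\e$, we have $b\ge c|\eta-\xi|^2-C\e$. Hence, for a small fixed $s>0$, we have $w\le C$ on $\p\Omega\cap\{b<s\}$.

On $\ov\Omega\cap\{b<s\}$ consider $-g+X+Y$, where
$$X=\kappa|x|^2/2,\qquad Y=(n+2)\log(s-b),\qquad\kappa\sup_\Omega|x|^2\le1/2 .$$
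We have $\cL X=\kappa\tr(D^2u_\e)^{-1}\ge2\|\nabla X\|^2$, and
$$\cL^*Y=-\frac{n(n+2)}{s-b}-\theta\|\nabla Y\|^2,\qquad|\langle\nabla X,\nabla Y\rangle|\le\frac C{s-b}.$$
At an interior maximum, \eqref{formula} gives $(s-b)\tr(D^2u_\e)^{-1}\le C$. At a boundary maximum, $w\le C$. In both cases we obtain $(s-b)^{n+2}\le Cd_\e$ throughout $\{b<s\}$. Since $b\le s/2$ near $\xi$, the proof is complete.
\end{proof}

\section{Boundary $C^{2,\alpha}$ estimates}\label{s-flat}

In this section we prove Theorem \ref{crit}. The functions
$$\varphi_a=\varphi+a\rho^2/2,\qquad a\in\R,$$
all have the Cauchy data of $\varphi$. Let $\cK_N$ be the set of $(\xi,a)\in\p\Omega\times\R$ such that $N^{-1}I\le D^2\varphi_a(\xi)\le NI$. {\it In this section the constants may also depend on $N$.}

For positive definite matrices $M$ and $M'$, put
$$\cB(M,M')=\big(S(M')-S(M)\big):(M-M')\ge0 .$$
If $(4N)^{-1}I\le M'\le4NI$ and $\delta_0=1/(8N)$, then
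\begin{equation}\label{coer}
\cB(M,M')\simeq\begin{cases}|M-M'|^2&\text{if }|M-M'|\le\delta_0,\\ 1+|M|+|S(M)|&\text{otherwise.}\end{cases}
\end{equation}
The first line holds because $-DS$ is positive definite. Indeed,
$$-DS(M)X:X=(\det M)^\theta\big(|\tilde X|^2-\theta(\tr\tilde X)^2\big),\qquad\tilde X=M^{-1/2}XM^{-1/2}.$$
In the second case, $\cB\ge c$ by monotonicity along the segment from $M'$ to $M$. The claim then follows from $n\theta<1$ and the formula
$$\cB=S(M'):M+S(M):M'-n(\det M)^\theta-n(\det M')^\theta.$$

Let $(\xi,a)\in\cK_N$, let $r$ be small, and let $\chi\in C_c^\infty(B_r(\xi))$ with $0\le\chi\le1$. Write
$$q=u_\e-\varphi_a,\qquad S_a=S(D^2\varphi_a),\qquad \Gamma=S_\e-S_a.$$
Apply \eqref{green} to $\zeta=\chi q$, and integrate $S_a:D^2\zeta$ by parts. We obtain
\begin{multline*}
\int_\Omega\chi\,\cB(D^2u_\e,D^2\varphi_a)+\int_{\p\Omega}\chi S_a^{\nu\nu}\sigma\\
=\int_\Omega\Gamma:(2\nabla\chi\otimes\nabla q+qD^2\chi)+\int_\Omega\chi q\,\p_{ij}S_a^{ij}+\int\chi\sigma\,d\mu .
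\end{multline*}
By Proposition \ref{approx}(ii) and (iii), this gives
\begin{multline}\label{cacc}
\int_\Omega\chi\,\cB(D^2u_\e,D^2\varphi_a)+c\int_{\p\Omega}\chi|\sigma|\\
\le\int_\Omega\Gamma:(2\nabla\chi\otimes\nabla q+qD^2\chi)+C\int_\Omega\chi|q|+C\e .
\end{multline}
We define the excess
$$E_\e(\xi,r,a)=\frac1{r^n}\int_{\Omega\cap B_r(\xi)}\cB(D^2u_\e,D^2\varphi_a)\,dx+\frac1{r^n}\int_{\p\Omega\cap B_r(\xi)}|\sigma|\,d\cH^{n-1}.$$

Extend $q$ by zero outside $\Omega$. Its distributional Hessian then contains the boundary term $\sigma\,\nu\otimes\nu\,\cH^{n-1}|_{\p\Omega}$. The function $q+2\e\rho^+$ has Hessian bounded below by $-CI$. Since $q$ vanishes on half of $B_r(\xi)$, Poincar\'e's inequality and \eqref{coer} give
\begin{equation}\label{L1}
\int_{B_r(\xi)}|q|\,dx\le Cr^{n+2}\big(E_\e^{1/2}+E_\e\big).
\end{equation}

\begin{lemma}\label{decay}
There is $C_1=C_1(N)$ such that for every $\tau\in(0,1/8)$ there is $e_0>0$ with the following property. Suppose that
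$$(\xi,a)\in\cK_N,\qquad e^2:=E_\e(\xi,r,a)+r\le e_0^2,\qquad\e\le r^{n+2}.$$
Then there is $a'$ with $|a'-a|\le C_1e$ and $E_\e(\xi,\tau r,a')\le C_1\tau^2e^2$.
\end{lemma}

\begin{proof}
Fix $\tau$ and consider any sequence $\xi_k,r_k,a_k,\e_k$ as in the statement, with $e_k\to0$. It suffices to prove the conclusion along a subsequence, with a constant depending only on $N$.

Translate and rotate so that $\xi_k=0$ and $\nu(\xi_k)=-e_n$. We may assume that $D^2\varphi_{a_k}(0)\to M_0$. On $B_1$ let
$$q_k(x)=r_k^{-2}q(r_kx),\qquad\Gamma_k(x)=\Gamma(r_kx),$$
both extended by zero outside $r_k^{-1}\Omega$. By \eqref{coer}, we can split
$$D^2q_k=F_k+G_k,\qquad\Gamma_k=F_k'+G_k',$$
where $F_k,F_k'$ have $L^2$ norms $O(e_k)$, and the measures $G_k,G_k'$ have masses $O(e_k^2)$. Along a subsequence, $q_k/e_k\to\bar q$ in $W^{1,1}(B_1)$. The limit satisfies $\|\bar q\|_{W^{2,2}(B_1)}\le C$ and $\bar q=0$ in $\{x_n<0\}$.

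{\it Strong convergence.} Up to an error tending to zero in Lipschitz norm, the $q_k$ are uniformly semiconvex. They tend to zero in $L^1$. Hence $q_k$ and $\nabla q_k$ tend to zero locally uniformly in $B_1$.

The potential estimate for functions vanishing on a half ball gives
$$|\nabla q_k|\le p_k+p_k',$$
where $p_k$ and $p_k'$ are constant multiples of the Riesz potentials of order one of $|F_k|$ and $|G_k|$. Thus $\|p_k\|_{L^s}\le Ce_k$ for some $s>2$, and $\|p_k'\|_{L^1}\le Ce_k^2$. On a compact subset of $B_1$,
$$\int\min(p_k',|\nabla q_k|)^2\le\|\nabla q_k\|_{L^\infty}\|p_k'\|_{L^1}=o(e_k^2).$$
So $|\nabla q_k|^2/e_k^2$ is locally equi-integrable, and $q_k/e_k\to\bar q$ in $W^{1,2}_{\rm loc}(B_1)$.

{\it The limit equation.} Let $T=-DS(M_0)$. Taylor's formula gives $F_k'=-TF_k+o(e_k)$ in $L^1$. Hence $F_k'/e_k\rightharpoonup-TD^2\bar q$ in $L^2$. In $r_k^{-1}\Omega\cap B_1$ we have $\p_{ij}\Gamma_k^{ij}=O(r_k^2)=o(e_k)$. Therefore
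$$\p_{ij}(TD^2\bar q)^{ij}=0\qquad\text{in }B_1^+=B_1\cap\{x_n>0\}.$$
In coordinates where $M_0=I$, this is the biharmonic equation. Since $\bar q$ has zero Cauchy data on $\{x_n=0\}$, it is smooth up to the boundary, with $\|\bar q\|_{C^3(B_{1/2}^+)}\le C$. Let $b=\bar q_{nn}(0)$ and $\bar q'=\bar q-b(x_n^+)^2/2$. Then $|b|\le C$ and
$$|D^j\bar q'(x)|\le C|x|^{3-j}\qquad\text{in }B_{1/2}^+,\quad j=0,1,2.$$

{\it Decay.} Put $a_k'=a_k+be_k$. By \eqref{coer}, $E_{\e_k}(0,r_k,a_k')\le Ce_k^2$. So the preceding arguments apply with $a_k'$ in place of $a_k$, and the limit is then $\bar q'$.

Use \eqref{cacc} with $a_k'$ and the cutoff $\chi(x/r_k)$, where $\chi\in C_c^\infty(B_{2\tau})$ equals $1$ in $B_\tau$. Divide by $r_k^ne_k^2$. The last two terms tend to zero, because $r_k\le e_k^2$ and $\e_k\le r_k^{n+2}$. The contribution of $G_k'$ tends to zero, by the uniform convergence of $q_k$ and $\nabla q_k$. The contribution of $F_k'$ is a product of a weakly and a strongly convergent sequence in $L^2$. We obtain
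$$\limsup_k\frac{\tau^nE_{\e_k}(0,\tau r_k,a_k')}{e_k^2}\le C\int_{B_{2\tau}^+}|D^2\bar q'|\Big(\frac{|\nabla\bar q'|}\tau+\frac{|\bar q'|}{\tau^2}\Big)\le C\tau^{n+2}.$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
In normalized coordinates, \eqref{blow} holds for $Q$ in $\{x_n\ge0\}$. This forces $Q=\frac12|x'|^2+\frac12d_0x_n^2$ with $d_0>0$. So there are $a$ and $N$ such that $(\xi,a)\in\cK_{N/2}$ and
$$u-\varphi_a=o(r_k^2)\qquad\text{in }\Omega\cap B_{r_k}(\xi).$$
By convexity, the extension of $u$ is differentiable at $\xi$ and lies strictly above $\ell_\xi$ elsewhere. Proposition \ref{lower} gives $w_\e\le C$ in a fixed neighborhood of $\xi$. From here on the constants may depend on $\xi$.

{\it Smallness of the excess.} In this neighborhood, $|S_\e|\le C\det(I+D^2u_\e)$. For small $\e$, the image of $\Omega\cap B_{r_k/2}(\xi)$ under $x+\nabla u_\e$ has diameter at most $Cr_k$. Thus
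$$\int_{\Omega\cap B_{r_k/2}(\xi)}|\Gamma|\,dx\le Cr_k^n.$$
By semiconvexity, $|q|+r_k|\nabla q|=o(r_k^2)$ on the same set, where we first let $\e\to0$ and then $k\to\infty$. Now \eqref{cacc} yields
$$\lim_{k\to\infty}\ \limsup_{\e\to0}E_\e(\xi,r_k/4,a)=0 .$$

{\it Iteration.} Fix $\tau$ with $C_1\tau^2+\tau\le\tau^{1/2}$, and put $r=r_k/8$ with $k$ large. For all $\eta\in\p\Omega\cap B_r(\xi)$ and all small $\e$, the quantity $E_\e(\eta,r,a)+r$ is as small as we wish.

We apply Lemma \ref{decay} at $\eta$ on the scales $\tau^jr$, as long as $\e\le(\tau^jr)^{n+2}$. At each step $e^2$ decreases by the factor $\tau^{1/2}$. The changes in the parameter $a$ are summable and have a small sum, so the parameters stay in $\cK_N$. Use \eqref{L1} and let $\e\to0$. We obtain $a(\eta)$ with $(\eta,a(\eta))\in\cK_N$ and
\begin{equation}\label{camp}
\int_{\Omega\cap B_s(\eta)}|u-Q_\eta|\,dx\le Cs^{n+2+\alpha}\qquad\text{for }0<s\le r,\qquad\alpha=\tfrac14 .
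\end{equation}
Here $Q_\eta$ is the second order Taylor polynomial of $\varphi_{a(\eta)}$ at $\eta$. Comparing \eqref{camp} at two points gives $|D^2Q_\eta-D^2Q_{\eta'}|\le C|\eta-\eta'|^\alpha$.

{\it $C^{2,\alpha}$ regularity.} Let $x\in\Omega$ be close to $\xi$. Let $\eta$ be the nearest boundary point, and $t=|x-\eta|$. By \eqref{camp} and convexity, $|u-Q_\eta|=o(t^2)$ in $B_{t/2}(x)$, uniformly as $t\to0$. So, for small $\e$, a section of $u_\e$ at $x$ of height $ct^2$ lies in $B_{t/2}(x)$.

By Lemma \ref{upper} and $d_\e\ge c$, the function $u$ is a smooth solution of \eqref{AM} in $B_{ct}(x)$. It satisfies scale invariant bounds there, including $D^2u\ge cI$. The difference $u-Q_\eta$ solves
$$\p_{ij}\big(S^{ij}(D^2u)-S^{ij}(D^2Q_\eta)\big)=0.$$
We regard this as a linear elliptic equation, whose coefficients are uniformly smooth at scale $t$. Interior estimates and \eqref{camp} give
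$$|D^2u(x)-D^2Q_\eta|+t|D^3u(x)|\le Ct^\alpha,\qquad|\nabla u(x)-\nabla\varphi(\eta)|\le Ct.$$
It follows that $u$ is $C^{2,\alpha}$ and uniformly convex in $\ov\Omega$ near $\xi$, and that \eqref{BC} holds there.

{\it Higher regularity.} Flatten the boundary in the equation $\p_{ij}S^{ij}(D^2u)=0$. Tangential difference quotients of $u-\varphi$ have zero Cauchy data. They solve strongly elliptic fourth order equations in divergence form with $C^\alpha$ coefficients. By Schauder estimates \cite{ADN}, the tangential derivatives of $u$ are $C^{2,\alpha}$. So the boundary values of $w$ are $C^{1,\alpha}$. The two second order equations in \eqref{AM} then give $w\in C^{1,\alpha}$ and $u\in C^{3,\alpha}$ up to the boundary. Repeating this argument shows that $u$ is $C^\infty$ near $\xi$.
\end{proof}

\section{Regularity almost everywhere}\label{s-ae}

We use the following Liouville theorem, which comes from Savin's boundary theory \cite{S1,S2}; see also \cite{JLL}.

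\begin{theorem}\label{liou}
Let $v$ be convex and continuous in $\{x_n\ge0\}$. Suppose that $\det D^2v$ is a positive constant in $\{x_n>0\}$, that $v(x',0)=|x'|^2/2$, and that $v=O(|x|^2)$ at infinity. Then $v$ is a quadratic polynomial.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The regular points form a relatively open subset of $\p\Omega$. We must show that this subset has full measure.

By Proposition \ref{growth}, the set $\mathcal G$ of points satisfying \eqref{good} has full measure. By Proposition \ref{lower}, it is covered by countably many balls $B$ such that $w_\e\le C_B$ in $\ov\Omega\cap2B$ for small $\e$. Fix one of these balls, and let the constants depend on it.

Let $\chi\in C_c^\infty(2B)$ be nonnegative and equal to $1$ in $B$. Since $U^{ij}(w^2)_{ij}=2U^{ij}w_iw_j$, integration by parts gives
$$2\int_\Omega\chi\rho\,U^{ij}w_iw_j\,dx=\int_\Omega w\,S:D^2(\chi\rho)\,dx+\int\chi w\,d\mu\le C .$$
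Let $\lambda$ be a weak limit of the measures $\chi\rho\,U^{ij}w_iw_j\,dx$, restricted to the open set $\Omega$. This is a finite measure which does not charge $\p\Omega$. By the standard density theorem,
\begin{equation}\label{dens}
\lambda(B_r(\xi))=o(r^{n-1})\qquad\text{for }\cH^{n-1}\text{-almost every }\xi\in\p\Omega.
\end{equation}
We show that every $\xi\in\mathcal G\cap B$ satisfying \eqref{dens} is regular.

Use normalized coordinates at $\xi$. Choose $r_k\to0$ such that $r_k^{-2}u(r_kx)$ converges to a function $v$, which satisfies \eqref{blow}. If $\e_k\to0$ fast enough, then the solutions $v_k(x)=r_k^{-2}u_{\e_k}(r_kx)$ also converge to $v$, and $\det D^2v_k\ge c$ in the rescaled domains. By \eqref{dens}, we can also arrange that
\begin{equation}\label{zero}
\int_KU^{ij}w_iw_j\,dx\to0\qquad\text{for every compact }K\subset\{x_n>0\},
\end{equation}
where $U$ and $w$ now refer to $v_k$.

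{\bf Claim.} Let $x_0\in\{x_n>0\}$ and let $\ell$ be a supporting plane of $v$ at $x_0$. For small $s>0$, the set $S_s=\{v\le\ell+s\}\cap\{x_n\ge0\}$ is a compact subset of $\{x_n>0\}$.

This is a volume argument of Caffarelli \cite{C3}. Since $\det D^2v\ge c$ in the Aleksandrov sense, $|S_s|\le Cs^{n/2}$. In particular, the convex set $S_s$ is bounded.

Suppose that $v=\ell$ at a point $(\eta',0)$. Then $v-\ell=|x'-\eta'|^2/2$ on $\{x_n=0\}$. So $S_s$ contains a cone with vertex $x_0$ over a disc of radius $\sqrt s$. Its volume is at least $c(x_0)s^{(n-1)/2}$, which is impossible for small $s$. Thus $v>\ell$ on $\{x_n=0\}$, and the claim follows.

By the claim and Lemma \ref{upper}, $v_k\to v$ smoothly on compact subsets of $\{x_n>0\}$, and $D^2v>0$ there. By \eqref{zero}, $\det D^2v$ is constant. Theorem \ref{liou} and \eqref{blow} give
$$v=\tfrac12|x'|^2+\tfrac12d_0x_n^2\qquad\text{in }\{x_n\ge0\},\qquad d_0>0 .$$
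Theorem \ref{crit} now shows that $\xi$ is regular. This completes the proof.
\end{proof}

\end{document}
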